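\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gvp}{\varphi}

\title{\bf A Short Proof that Monotone Duality Can Be\\ Refuted with Limited Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eiter, Gottlob and Makino proved that non-duality of two monotone CNFs with $n$
clauses in total can be verified in polynomial time from $O(\chi(n)\log n)$
guessed bits, where $\chi(n)^{\chi(n)}=n$. Their proof compresses the paths in
the recursion tree of algorithm~B of Fredman and Khachiyan. We give a short,
self-contained proof that needs neither this algorithm nor any compression. It
uses one loop with two moves, and it finds the right move from a counterexample
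nearest to a default assignment. In a separate section we pare down a recent
method of Elbassioni, Gajjala and Ray to a short proof of the stronger bound
$O(\log^{3/2}n)$, which is within a factor $\sqrt{\log\log n}$ of theirs.
\end{abstract}

\noindent{\small{\bf Keywords:} monotone dualization, hypergraph transversals,
limited nondeterminism, critical clauses.}

\section{Introduction}

The dual of a Boolean function $g$ is the function $g^d(z)=1-g(\bar z)$, where
$\bar z$ is obtained by complementing every bit of $z$. Our subject is the
following decision problem.

\begin{center}
\fbox{\parbox{5.3in}{
\smallskip
\centerline{Problem {\sc Dual}}
\medskip
\centerline{\begin{tabular}{rl}
Input: & Monotone CNFs $\gvp$ and $\psi$, representing functions $f$ and $g$.\\
Question: & Is $f=g^d$?
\end{tabular}}
\smallskip}}
\end{center}

Read as a question about set families, {\sc Dual} asks whether one hypergraph
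lists all minimal transversals of another. In this form it occurs in databases,
data mining and logic; see the survey~\cite{EMG}.

Let $n$ be the total number of clauses, and define $\chi(n)$ by
$\chi(n)^{\chi(n)}=n$, so that $\chi(n)\sim\log n/\log\log n$. Fredman and
Khachiyan~\cite{FK} solved {\sc Dual} in time $n^{O(\chi(n))}$ with their
algorithm~B. Eiter, Gottlob and Makino~\cite{EGM} strengthened this to a bound on
nondeterminism (Theorem~5.6 of the arXiv version):
\begin{quote}\em
Non-duality can be recognized in polynomial time with $O(\chi(n)\log n)$ guessed bits.
\end{quote}
The weaker bound $O(\log^2n)$ was found independently by Kavvadias and
Stavropoulos~\cite{KS}, and Gottlob and Malizia~\cite{GM} obtained it with a
$\mathrm{TC}^0$ verifier. Recently Elbassioni, Gajjala and Ray~\cite{EGR} reached
$O(\log^{3/2}n/\sqrt{\log\log n})$ bits by a much longer argument. The exponent
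$3/2$ is probably final. By a reduction of Kobayashi, Kurita and Wasa~\cite{KKW},
a smaller one would solve 3SAT on $r$ variables in time $2^{O(r^{1-\delta})}$ for
some $\delta>0$.

\medskip
\noindent{\bf Main Goal.} Our aim is a simple proof of the theorem displayed
above. The results of~\cite{EGM} on polynomial special cases are independent of
it and are not treated here. The paper contains two arguments, and neither relies
on any cited result.

\begin{itemize}
\item {\bf The bound $O(\chi(n)\log n)$.} We build a counterexample to duality
step by step. A variable that is frequent in both CNFs is simply guessed. If
there is no such variable, the frequencies suggest a value for every variable.
Either these values give a counterexample, or a nearest counterexample supplies a
clause that shrinks the instance by a factor of $\chi(n)$.

\item {\bf The bound $O(\log^{3/2}n)$.} At the price of a factor
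$\sqrt{\log\log n}$, the method of~\cite{EGR} can be cut down to one mistake bound
and one grouping step. This part is not needed for the main theorem.
\end{itemize}

\noindent{\bf Earlier ideas.} The first argument takes from~\cite{FK} the
preprocessing, the frequency threshold, the volume as a measure of progress, and
the two ways of reducing it. Treating all infrequent variables at once is a
feature of the decompositions of Gaur~\cite{Gaur}, Elbassioni~\cite{Elb}, and
Boros and Makino~\cite{BM}. Guessing a variable together with a clause in which it
is critical appears in~\cite{GM}, and critical clauses are used to encode
satisfying assignments in~\cite{PPZ}. Our contribution is to combine a default
assignment drawn from both CNFs with a counterexample nearest to it. This removes
the steps that~\cite{EGM} has to compress. The sources of the second argument are
given at the start of Section~\ref{sec:weights}.

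Section~\ref{sec:prelim} turns non-duality into a satisfiability question.
Section~\ref{sec:main} proves the main theorem and compares the proof with the
original one. Section~\ref{sec:weights} proves the stronger bound.

\section{Preliminaries and Notation}
\label{sec:prelim}

Logarithms are to base~2, clauses are sets of literals, and $\bar\ell$ is the
complement of the literal $\ell$. The input CNFs need not be prime. Polynomial
time refers to the length of the input, whereas $n=|\gvp|+|\psi|$ counts only its
clauses. A {\em witness} is an assignment $z$ with $f(z)\ne g^d(z)$, that is, with
$f(z)=g(\bar z)$.

If $f$ or $g$ is constant, then by monotonicity it suffices to compare $f$ and
$g^d$ on the all-0 and the all-1 assignment. So we assume that both CNFs have
clauses and that no clause is empty. In particular, $n\ge2$.

Let $\Phi$ be the CNF that consists of the clauses of $\gvp$, called
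{\em positive}, and the clauses of $\psi$ with all variables negated, called
{\em negative}. Thus $z$ is a witness iff it satisfies $\Phi$ or falsifies a clause
of each sign. We delete from $\Phi$ all repeated clauses, and all clauses that
properly contain another one. This changes neither $f$ nor $g$. The following
tests are standard~\cite{FK}.

\begin{lemma}
\label{lem:pre}
In polynomial time one can either find a witness or establish that
\begin{enumerate}
\item[\rm(P1)] every positive clause shares a variable with every negative clause, and
\item[\rm(P2)] every clause has at most $n$ literals.
\end{enumerate}
If {\rm(P1)} holds, the witnesses are exactly the satisfying assignments of $\Phi$.
\end{lemma}

\begin{proof}
Two clauses of opposite signs can be falsified together iff they share no
variable. This gives a witness if (P1) fails, and it proves the last sentence.

Suppose that (P1) holds and that a clause $c$, say a positive one, has more than
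$n$ literals. For each negative clause choose a variable that it shares with $c$.
Set the chosen variables to 0 and all others to~1. Every negative clause is then
satisfied. So is every positive clause, since the chosen variables form a proper
subset of $c$ and hence contain no clause. The case of a negative $c$ is symmetric.
\end{proof}

From now on we assume (P1) and (P2), and the task is to find a satisfying
assignment of $\Phi$ if one exists. A clause $c$ is {\em critical} for a literal
$\ell$ under $z$ if $\ell$ is the only literal of $c$ that $z$ makes true. If $z$
satisfies $\Phi$ but ceases to do so when the true literal $\ell$ is made false,
then any clause that becomes false is critical for $\ell$ under $z$.

\section{Limited Nondeterminism}
\label{sec:main}

\subsection{The algorithm}

Fix $k=\lceil\chi(n)\rceil$, the least positive integer with $k^k\ge n$. The
algorithm extends a partial assignment $\rho$. A variable, or one of its literals,
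is {\em free} if $\rho$ gives it no value. A clause is {\em open} if $\rho$ makes
none of its literals true. A free literal is {\em rare} if it occurs in at most a
$1/k$ fraction of the open clauses of its sign. The {\em volume} $v$ is the number
of open positive clauses times the number of open negative clauses.

\bigskip
\hrule
\medskip
\noindent{\bf Algorithm} {\sc Refute}

\smallskip
\noindent{\em Input:} A CNF $\Phi$ with (P1) and (P2).\\
{\em Output:} On an accepting computation, a satisfying assignment of $\Phi$.

\smallskip
\noindent Start with $\rho$ empty, and repeatedly execute the first step that applies.

\begin{description}
\item[Step 1:] If $v=0$, set all free variables to 1 if no negative clause is
open, and to 0 otherwise. Halt, and accept iff the result satisfies $\Phi$.

\item[Step 2:] If some free variable has no rare literal, {\bf guess} the value of
the first such variable.

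\item[Step 3:] Let $y$ be the extension of $\rho$ that makes a rare literal of
each free variable true (the positive one, if both are rare). If $y$ satisfies
$\Phi$, accept with output $y$.

Otherwise {\bf guess} an open clause $c$ and a free literal $\ell\in c$ such that
$\bar\ell$ is rare; reject if the guess is not of this form. Extend $\rho$ by making
$\ell$ true and all other free literals of $c$ false.
\end{description}
\hrule
\bigskip

\subsection{Analysis of the algorithm}

\begin{lemma}
\label{lem:volume}
Whatever is guessed, extending $\rho$ in Step~2 multiplies the volume by at most
$1-1/k$, and extending $\rho$ in Step~3 multiplies it by at most $1/k$.
\end{lemma}

\begin{proof}
No clause ever reopens. The literal made true in Step~2 is not rare, so it
satisfies more than a $1/k$ fraction of the open clauses of its sign.

After Step~3, all literals of $c$ other than $\ell$ are false. By (P1), each clause
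of the opposite sign contains the complement of a literal of $c$. It can therefore
remain open only if it contains $\bar\ell$, and $\bar\ell$ was rare.
\end{proof}

\begin{lemma}
\label{lem:complete}
If $\Phi$ is satisfiable, then some computation of {\sc Refute} accepts.
\end{lemma}

\begin{proof}
We choose the guesses so that $\rho$ always has an extension satisfying $\Phi$. In
Step~2 this is clearly possible.

In Step~3, suppose that $y$ does not satisfy $\Phi$. Among the satisfying
extensions of $\rho$, let $z$ be one {\em nearest to $y$} in Hamming distance. Take
a literal $\ell$ that is true under $z$ and false under $y$. Then $\ell$ is free and
$\bar\ell$ is rare. Making $\ell$ false in $z$ gives an extension of $\rho$ nearer
to $y$, which cannot satisfy $\Phi$. Hence some clause $c$ is critical for $\ell$
under $z$. This clause is open, so $(c,\ell)$ is a legal guess, and $z$ still
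extends $\rho$ after it.

Each guess assigns a variable, so we eventually accept in Step~3 or reach Step~1.
There the open clauses, if any, all have the same sign, and each has a free literal
because $\rho$ has a satisfying extension. Step~1 makes all these literals true and
accepts.
\end{proof}

\begin{theorem}[Eiter, Gottlob and Makino~\cite{EGM}]
\label{thm:main}
Non-duality of monotone CNFs $\gvp$ and $\psi$ can be recognized in polynomial time
with $O(\chi(n)\log n)$ guessed bits, where $n=|\gvp|+|\psi|$. Every accepting
computation produces a witness.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:pre} and run {\sc Refute}. It takes polynomial time and
accepts only with a satisfying assignment, so it is correct by
Lemma~\ref{lem:complete}.

The volume is at most $n^2/4$ at the start and at least 1 whenever a guess is made.
Since $(1-1/k)^{k\ln n}\le1/n$ and $k^k\ge n$, Lemma~\ref{lem:volume} allows at most
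$2k\ln n+1$ guesses in Step~2 and at most $2k$ guesses in Step~3. A guess in Step~2
is one bit. A guess in Step~3 names a clause and a position in it, which takes
$2\lceil\log n\rceil$ bits by (P2). The total is at most
\[
2k\ln n+1+4k\lceil\log n\rceil=O(\chi(n)\log n).\qedhere
\]
\end{proof}

Trying all guesses gives back the time bound of Fredman and Khachiyan.

\begin{corollary}
After polynomial-time preprocessing, {\sc Dual} is decidable in deterministic time
$n^{O(\chi(n))}$.
\end{corollary}

\subsection{Comparison with the analysis of algorithm B}

The proof in~\cite{EGM} starts from the three decomposition rules of algorithm~B,
whose correctness it takes from~\cite{FK}. Our Step~2 corresponds to rule~(iii)
there, and the guess in Step~3 to the $b$-branches of rules~(i) and~(ii). The
difficulty lies in the $a$-branches, each of which makes a single rare literal true
and may gain almost nothing. The only bound on their number along a path is the
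volume. They are therefore stored as run lengths between the other labels, a decoder
restores the interleaving, and an induction over the varying threshold $1/\chi(v)$
bounds the length of the code. A second route in~\cite{EGM} combines a theorem of
Beigel and Fu~\cite{BF} with the recursion count of~\cite{FK}, and is carried out
for $O(\log^2n)$ bits.

{\sc Refute} has no $a$-branches. It tries all rare literals at once in $y$, and it
commits to none of them if the attempt fails. Every step that extends $\rho$ then
makes substantial progress, so the guesses can be written down as they occur, and
one fixed threshold is enough. The nearest assignment in Lemma~\ref{lem:complete}
replaces the correctness proofs of the decomposition rules and treats both signs
together.

\section{Fewer Guesses by Weighted Prediction}
\label{sec:weights}

This section uses only Section~\ref{sec:prelim}. Its ingredients are due to
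Elbassioni, Gajjala and Ray~\cite{EGR}. They are multiplicative weights on
predictors made from clauses, a witness that follows the predictions whenever it
can, the description of several forced values by one clause, and the completion of
a prefix by a few critical clauses. Their proof has two prediction phases, with two
pools of weights in the first and a logarithmic-loss rule in the second. We show
only that one pool and one grouping step already give the exponent $3/2$. The
update rule is Blum's variant~\cite{Blum} of the weighted majority
algorithm~\cite{LW}.

\subsection{A witness with few mistakes}

Let $x_1,\dots,x_m$ be the variables of $\Phi$; by (P2), $m\le n^2$. The {\em pool}
consists of the clauses of $\Phi$ and two auxiliary clauses, $x_1\vee\dots\vee x_m$
and $\bar x_1\vee\dots\vee\bar x_m$. Each starts with weight~1. The weight of a
literal is the total weight of the pool clauses that contain it.

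The {\em predictor} reads an assignment in the order $x_1,\dots,x_m$. Before reading
$x_i$, it predicts that the heavier of the literals $x_i,\bar x_i$ is false; in a tie
it predicts $x_i=0$. If it is wrong, we call $x_i$ a {\em mistake}. In that case the
weights of the clauses containing the true literal of $x_i$ are multiplied by $1/2$,
and those of the clauses containing its false literal by $3/2$. The predictor is
deterministic and runs in polynomial time. Put $h=2\lceil\log(n+2)\rceil+2$.

\begin{lemma}
\label{lem:mistakes}
If $\Phi$ is satisfiable, it has a satisfying assignment $z$ with the following
properties, where $M_0$ and $M_1$ are the sets of mistakes on $z$ with value $0$ and
$1$, respectively.
\begin{enumerate}
\item[\rm(i)] For each mistake $x$, some clause $c_x$ of $\Phi$ is critical under $z$
for the true literal of $x$.
\item[\rm(ii)] $|M_0|\le5h$ and $|M_1|\le5h$.
\end{enumerate}
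\end{lemma}

\begin{proof}
Define $z$ one variable at a time. Take the predicted value if the resulting prefix
extends to a satisfying assignment, and the other value otherwise. Then $z$ satisfies
$\Phi$, and flipping any one mistake in $z$ falsifies $\Phi$. This proves~(i).

At a mistake, the true literal weighs at least as much as the false one, so the
update does not increase the total weight. Consider a pool clause that has $p$ true
and $q$ false literals among the mistakes. Its final weight $2^{-p}(3/2)^q$ is at most
$n+2$. Since $(3/2)^2>2$, we get
\begin{equation}
\label{eq:weight}
q\le2p+h-2.
\end{equation}

For $x\in M_1$ the clause $c_x$ is positive and has $p=1$, so it contains at most $h$
variables of $M_0$. Likewise, for $x'\in M_0$ the clause $c_{x'}$ is negative and
contains at most $h$ variables of $M_1$. By (P1), $c_x$ and $c_{x'}$ share a variable.
Its literal is true in one of the two clauses, so it is $x$ or $x'$. Hence $x'$ occurs
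in $c_x$, or $x$ occurs in $c_{x'}$. Counting the pairs $(x,x')$ gives
\[
|M_0|\,|M_1|\le h\,(|M_0|+|M_1|),
\]
so the smaller of the two sets has at most $2h$ elements. Applied to the auxiliary
clauses, (\ref{eq:weight}) gives $|M_0|\le2|M_1|+h$ and $|M_1|\le2|M_0|+h$. Thus the
larger set has at most $5h$ elements.
\end{proof}

\subsection{Grouping the mistakes}

The list of mistakes determines $z$ and has $O(\log^2n)$ bits. To save more, we
describe about $\sqrt h$ mistakes at a time by one clause.

\begin{theorem}
\label{thm:strong}
Non-duality of monotone CNFs $\gvp$ and $\psi$ can be recognized in polynomial time
with $O(\log^{3/2}n)$ guessed bits, where $n=|\gvp|+|\psi|$.
\end{theorem}

\begin{proof}
The verifier builds an assignment from its guesses and accepts only if it satisfies
$\Phi$. We describe guesses that succeed when $\Phi$ is satisfiable.

Take $z$ from Lemma~\ref{lem:mistakes} and put $s=\lceil\sqrt h\rceil$. Split each of
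$M_0$ and $M_1$ into $5s$ groups of at most $s$ variables, allowing empty groups. For a
clause $d$ of $\Phi$, let $\tau(d)$ be the least $i$ such that $d$ contains a literal
of $x_i$ that is true under $z$. A {\em cover} of a group $S$ of $M_1$ (resp.\ $M_0$) is
a negative (resp.\ positive) clause of $\Phi$ in which all variables of $S$ occur. Let
$d_S$ be a cover of $S$ with the largest value of $\tau$, and put $\tau_S=\tau(d_S)$. If
$S$ has no cover, put $\tau_S=0$. Let $j$ be the minimum of $\tau_S$ over all groups,
attained by the group $T$.

\smallskip
\noindent{\bf Fact A.} {\em If $j>0$, the prefix $z_1,\dots,z_j$ is computable in
polynomial time from $j$, the bit $z_j$, and the $10s$ clauses $d_S$.}

Run the predictor for $i=1,\dots,j-1$. If $x_i$ occurs in some $d_S$, its literal there
is false, because $i<j\le\tau(d_S)$; this determines $z_i$. Otherwise $x_i$ belongs to
no group, so it is not a mistake, and $z_i$ is the predicted value.

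\smallskip
\noindent{\bf Fact B.} {\em A satisfying assignment is computable in polynomial time
from $z_1,\dots,z_j$, the pairs $(x,c_x)$ with $x\in T$, and one bit telling whether $T$
is a group of $M_0$ or of $M_1$.}

Let $T$ be a group of $M_1$; the other case is symmetric. Define $z'$ by setting to 0
each $x_i$ with $i\le j$ and $z_i=0$, and each variable of $c_x\setminus\{x\}$ for
$x\in T$. Set all other variables to~1. Every zero of $z'$ is a zero of $z$, so $z'$
satisfies the positive clauses. Now let $d$ be a negative clause. If $d$ is a cover of
$T$, then $\tau(d)\le j$, so $d$ is satisfied by a zero of the prefix. Otherwise some
$x\in T$ does not occur in $d$. By (P1), $d$ then contains a variable of
$c_x\setminus\{x\}$, and again $z'$ satisfies $d$.

\smallskip
The data in the two facts amount to $O(s)$ indices of clauses and variables and two
further bits. This is $O(s\log n)=O(\log^{3/2}n)$ bits in all.
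\end{proof}

Since $\sqrt{\log n}=o(\chi(n))$, Theorem~\ref{thm:strong} also implies
Theorem~\ref{thm:main}.

\section{Conclusion}

The $O(\chi(n)\log n)$ bound of Eiter, Gottlob and Makino follows from two
observations. A counterexample nearest to the default assignment has a critical
clause at each place where the two differ, and such a clause satisfies all but a
$1/\chi(n)$ fraction of the open clauses of the opposite sign. Critical clauses and a
single weighted predictor bring the bound down to $O(\log^{3/2}n)$. Our arguments do
not recover the last factor $\sqrt{\log\log n}$ gained in~\cite{EGR}, and we leave open
whether it has a comparably short proof.

\end{document}
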